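\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue,urlcolor=MidnightBlue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\capR}{\operatorname{cap}_{\R^d}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{A convexity proof of the hard-wall large deviations\\[2pt]
for the Gaussian free field}
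\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Shi recently found the exponential rate of the probability that the
Gaussian free field on $\Z^d$, $d\ge3$, avoids a wall placed at the critical
depth below a macroscopic body. We give a short proof of their theorem. Once
a finite-range part of the field is integrated out, the cost of the wall is a
convex, nonincreasing function of the remainder. One tangent plane then
bounds the probability from above, and Jensen's inequality bounds it from
below. No boxes, truncations or large-deviation principles are needed. The
same two bounds give the asymptotics on both sides of the critical window,
and extend the subcritical ones from $\beta_N^2=o(\log N)$ to
$\beta_N=o(\log N)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and main results}\label{sec:introduction}

Consider the Gaussian free field (GFF) on $\Z^d$, $d\ge3$, and ask it to lie
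above $-h$ on a body of diameter of order $N$. A shallow wall is avoided by a
global lift of the field, and a deep wall by the removal of a few isolated
downward spikes. Li and Shi \cite{LiShi} located the depths at which both
effects matter, and proved that the logarithm of the probability is then
governed by a variational problem with one term for each effect.

The purpose of this article is to prove their result,
Theorem~\ref{thm:window} below, by a finite-dimensional convexity argument.
The argument yields two explicit bounds, depending on a test vector
(Proposition~\ref{prop:two-sided}), and a single choice of that vector makes
them match. Other choices give the behaviour outside the window
(Theorem~\ref{thm:off}).

\paragraph{Background.}
For a wall at height zero, Bolthausen, Deuschel and Zeitouni \cite{BDZ}
showed that the cost has order $N^{d-2}\log N$ and is proportional to the
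capacity of the body. Feldheim, Feldheim and Muirhead \cite{FFM} extended
this to a large class of stationary Gaussian fields. They too use the
convexity of the hard-wall event, in their case to justify a smoothing of the
field. For a wall at the typical depth of the minimum, the probability has
order one, and Chiarini, Cipriani and Hazra \cite{CCH} computed its limit by
Poisson approximation.

The window lies between these two situations, and the only earlier treatment
of it that we know is \cite{LiShi}. There the field is conditioned on a
mesoscopic grid. A normal comparison inequality gives a Poisson estimate in
each cell, and the harmonic extension of the grid values is shown to satisfy
a large-deviation principle in $L^2_{\rm loc}$. That step combines discrete
Sobolev compactness, recovery sequences, the G\"artner--Ellis theorem,
exponential approximation and a projective limit. Varadhan's lemma is then
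applied to a truncated potential, and the truncation and the layers near the
grid are dealt with separately.

\subsection{Setting and the critical window}

Write $P$ for the transition operator of simple random walk on $\Z^d$,
$d\ge3$, and put $g=\sum_{k\ge0}P^k$ and $g_0=g(0,0)$. The GFF $\varphi$ is
the centered Gaussian field with covariance $g$. We fix a set $D\subset\R^d$
which is the closure of a nonempty bounded Lipschitz domain, and let
$D_N=(ND)\cap\Z^d$. On the space
$D^1(\R^d)=\{f\in L^{2d/(d-2)}:\nabla f\in L^2\}$ we use the energy
$\cE_{\R^d}(f,f)=\frac12\int|\nabla f|^2$. The capacity $\capR(D)$ is the
infimum of this energy over the $f$ with $f\ge1$ a.e.\ on $D$. Following
\cite{LiShi}, set $a_N=N^{d-2}/\log N$ and, for $\beta\in\R$,
\begin{align}
 h_N(\beta)&=\sqrt{g_0(4\log N+\log\log N+2\beta)},\label{eq:level}\\
 \Omega_N(\beta)&=\{\varphi_x\ge-h_N(\beta)\text{ for all }x\in D_N\},\\
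 \cC_D^G(\beta)&=\inf_{f\in D^1(\R^d)}
 \left\{\frac{g_0}{8d}\,\cE_{\R^d}(f,f)
 +\frac{e^{-\beta}}{2\sqrt{2\pi}}\int_De^{-f}\dd x\right\}.
 \label{eq:variational}
\end{align}

\paragraph{Heuristics.}
In units of $a_N$, the first term in \eqref{eq:variational} is the Gaussian
price of adding $g_0f(\cdot/N)/h_N(\beta)$ to the field. The second is the
mean number of sites that are still below the wall afterwards.

\begin{theorem}[Critical window; {\cite[Theorem~0.1]{LiShi}}]\label{thm:window}
For every sequence $\beta_N\to\beta\in\R$,
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\frac1{a_N}\log\Pp(\Omega_N(\beta_N))=-\cC_D^G(\beta).
\end{equation}
In other words, the functions $\beta\mapsto a_N^{-1}\log\Pp(\Omega_N(\beta))$
converge to $-\cC_D^G$ uniformly on compact sets.
\end{theorem}

\subsection{Outside the window}

The next statement is a by-product of the method. It is not used in the proof
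of Theorem~\ref{thm:window}.

\begin{theorem}[Subcritical and supercritical walls]\label{thm:off}
Suppose that $\beta_N=o(\log N)$. Then
\begin{alignat}{2}
 \log\Pp(\Omega_N(\beta_N))&\sim-\frac{g_0}{8d}\capR(D)\,a_N\beta_N^2
 &\qquad&\text{if }\beta_N\to-\infty,\label{eq:sub}\\
 \log\Pp(\Omega_N(\beta_N))&\sim-\frac{|D|}{2\sqrt{2\pi}}\,a_Ne^{-\beta_N}
 &&\text{if }\beta_N\to+\infty.\label{eq:super}
\end{alignat}
\end{theorem}

Here \eqref{eq:super} is \cite[Theorem~0.4]{LiShi}. The relation
\eqref{eq:sub} was proved in \cite[Theorem~0.3]{LiShi} when
$\beta_N^2=o(\log N)$, and the present range was left open in Remark~5.3 of
that article.

\paragraph{Strategy of the proofs.}
We cut the series $\sum_kP^k$ after polylogarithmically many terms. This
writes $\varphi$ as the sum of a finite-range field $\xi$ and a multiple of
an independent Gaussian field $F$, whose covariance $K$ has small nonnegative
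entries. Integrating out $\xi$ turns the hard-wall probability into
$\E e^{-U(F)}$. By Pr\'ekopa's theorem $U$ is convex, so it lies above its
tangent planes. Replacing $U$ by the best tangent plane leaves an explicit
Gaussian integral, which involves $U$ only at the point of contact $m$. This
point solves $m=-K\nabla U(m)$ and is therefore \emph{nonnegative}. Hence the
cost $U$ has to be bounded from below only for a deterministic upward shift.
After such a shift all violations are rare, and Janson's inequality applies.

The tools are classical. Finite-range decompositions of the GFF by the number
of steps of the walk were used for percolation in \cite{DGRSY}. The first
half of Lemma~\ref{lem:local} is the Boppana--Spencer proof \cite{BS} of
Janson's inequality, in the version of Riordan and Warnke \cite{RW}.
Lemma~\ref{lem:convex} is a Gaussian instance of the dominating-point method
\cite{Ney}; see \cite{LMY} for a related use of log-concavity to estimate
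partition functions. The expansion \eqref{eq:mills} and the equation
\eqref{eq:euler} have counterparts in \cite{LiShi}. We derive both here, and
no result of that article is assumed.

\subsection{Organization}
Section~\ref{sec:preliminaries} sets up the decomposition and solves the
variational problem. Section~\ref{sec:local} estimates $U$, and
Section~\ref{sec:convex} contains the convexity argument.
Theorem~\ref{thm:window} is deduced in Section~\ref{sec:critical} and
Theorem~\ref{thm:off} in Section~\ref{sec:off}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and standard tools}

From now on we fix a sequence $\beta_N=o(\log N)$, take $N$ large, and write
\[
 h=h_N(\beta_N),\qquad\Omega_N=\Omega_N(\beta_N),\qquad
 \alpha=\frac{g_0}{8d},\qquad\theta=\frac1{2\sqrt{2\pi}}.
\]
Thus $h^2\sim4g_0\log N$. The letters $c,C$ denote positive constants
depending only on $d$ and $D$. Inequalities between vectors are
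coordinatewise, and $\ip{\cdot}{\cdot}$ is the Euclidean scalar product.

Let $\Gamma(z)=|z|^{2-d}/((d-2)|\mathbb S^{d-1}|)$ be the Newtonian kernel.
We use the random-walk estimates
\begin{equation}\label{eq:green}
 P^k(x,y)\le Ck^{-d/2}\quad(k\ge1),\qquad
 g(x,y)\sim2d\,\Gamma(x-y)\quad(|x-y|\to\infty);
\end{equation}
see \cite[Proposition~2.4.4 and Theorem~4.3.1]{LL}. A walk from $x\ne y$ must
visit a neighbour of $y$ before it visits $y$, so
\begin{equation}\label{eq:offdiagonal}
 g(x,y)\le g(e_1,0)=g_0-1\qquad(x\ne y).
\end{equation}
We also need two theorems on a nondegenerate Gaussian vector $X$ in $\R^n$.
\begin{itemize}
\item \emph{Association} \cite{Pitt}. If all covariances of $X$ are
nonnegative, any two increasing events are positively correlated.
\item \emph{Log-concavity} \cite{Prekopa}. A convolution of log-concave
functions is log-concave. In particular, if $A$ is an orthant, then the
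smooth positive function $m\mapsto\Pp(X+m\in A)$ has a concave logarithm.
\end{itemize}

\subsection{Splitting the Green function}

Put $L=\lceil(\log N)^{10}\rceil$ and write $g=S+Q$, where
\[
 S=\sum_{0\le k<2L}P^k=\sum_{0\le j<L}P^j(I+P)P^j,\qquad
 Q=\sum_{k\ge2L}P^k=\sum_{j\ge L}P^j(I+P)P^j.
\]
Since $\ip u{(I+P)u}=\frac1{4d}\sum_x\sum_{|e|=1}(u_x+u_{x+e})^2>0$ for
finitely supported $u\ne0$, both kernels are covariances, and $S$ is
nondegenerate on $D_N$. Their entries are nonnegative. Moreover $S(x,y)=0$
when $|x-y|\ge2L$, and $Q(x,x)\le CL^{-1/2}$ by \eqref{eq:green}. On $D_N$ we
may therefore realize the GFF as
\begin{equation}\label{eq:split}
 \varphi=\xi+\frac{g_0}hF,
\end{equation}
where $\xi$ and $F$ are independent centered Gaussian vectors in $\R^{D_N}$
with covariances $S$ and $K=(h/g_0)^2Q$. We regard $K$ as a matrix indexed by
$D_N$. The variances satisfy
\begin{equation}\label{eq:variances}
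 \sigma^2:=\Var\xi_x=g_0+O\bigl((\log N)^{-5}\bigr),\qquad
 \Var F_x\le C(\log N)^{-4}.
\end{equation}

\paragraph{One-site tails.}
With $\Phi$ the standard normal distribution function, let
\[
 p(s)=\Pp\Bigl(\xi_x<-h-\frac{g_0s}h\Bigr)=1-\Phi(z_s),\qquad
 z_s=\frac{h+g_0s/h}\sigma.
\]
The function $p$ is decreasing on $\R$ and convex on $[0,\infty)$. Suppose
that $s=o(\log N)$. Then $z_s\sim h\sigma/g_0\sim2\sqrt{\log N}$, and
\eqref{eq:level} and \eqref{eq:variances} give
\[
 \tfrac12z_s^2=2\log N+\tfrac12\log\log N+\beta_N+s+\frac{g_0s^2}{2h^2}+o(1).
\]
Since $1-\Phi(z)\sim\Phi'(z)/z$ as $z\to\infty$ and
$-p'(s)=g_0\Phi'(z_s)/(h\sigma)$, we get
\begin{equation}\label{eq:mills}
 p(s)\sim-p'(s)\sim\frac\theta{N^2\log N}
 \exp\Bigl\{-\beta_N-s-\frac{g_0s^2}{2h^2}\Bigr\}.
\end{equation}
For $s$ in a bounded set this holds uniformly, and the quadratic term can be
dropped.

\paragraph{Riemann sums.}
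Functions $\rho$ on $D$ are extended by zero to $\R^d$, and we associate with
them the vectors
\[
 \rho^N_x=\frac{\rho(x/N)}{N^2\log N},\qquad x\in D_N.
\]
If $\rho$ is continuous on $D$, then $a_N^{-1}\sum_x\rho^N_x\to\int_D\rho$,
because $|\partial D|=0$.

\begin{lemma}\label{lem:riemann}
If $\rho:D\to[0,\infty)$ is continuous, then
$(K\rho^N)_x=\alpha^{-1}(\Gamma*\rho)(x/N)+o(1)$, uniformly in $x\in D_N$.
\end{lemma}

\begin{proof}
We have
\[
 (K\rho^N)_x=\frac{h^2}{g_0^2\log N}\cdot
 \frac1{N^d}\sum_{y\in D_N}N^{d-2}Q(x,y)\rho(y/N),
\]
and the first factor tends to $4/g_0=1/(2d\alpha)$. Fix $\eta>0$, and define
$\Gamma_\eta$ as $\Gamma$ with $|z|$ replaced by $\max\{|z|,\eta\}$. For
$|x-y|>\eta N$ we have $Q(x,y)=g(x,y)$, so
$N^{d-2}Q(x,y)=2d\,\Gamma_\eta((x-y)/N)+o(1)$ uniformly, by \eqref{eq:green}.
Making the same substitution for $|x-y|\le\eta N$ changes the normalized sum
by $O(\eta^2)$, since $0\le Q(x,y)\le C(1+|x-y|)^{2-d}$. The result is a
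Riemann sum for $2d\,(\Gamma_\eta*\rho)(x/N)$, and its error is uniformly
$o(1)$ because $\Gamma_\eta$ is bounded and Lipschitz. Finally
$\|\Gamma-\Gamma_\eta\|_1\le C\eta^2$, and we let $\eta\downarrow0$.
\end{proof}

\subsection{The optimal profile}

Let $\rho$ be bounded and measurable on $D$, and put $u=\Gamma*\rho$. As
$\Gamma$ and $\nabla\Gamma$ are locally integrable,
$\|u\|_\infty+\|\nabla u\|_\infty\le C\|\rho\|_\infty$. At infinity
$u=O(|x|^{2-d})$ and $\nabla u=O(|x|^{1-d})$, so $u\in D^1(\R^d)$. The
equation $-\Delta u=\rho$ and the density of $C_c^\infty$ in $D^1(\R^d)$ give
\begin{equation}\label{eq:parts}
 \int_{\R^d}\nabla u\cdot\nabla v=\int_D\rho v,\qquad v\in D^1(\R^d).
\end{equation}

\begin{lemma}\label{lem:profile}
For each $\beta\in\R$ there is a continuous function $f\ge0$ on $\R^d$ such
that
\begin{equation}\label{eq:euler}
 f=\alpha^{-1}\Gamma*\rho,\qquad\text{where }
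 \rho=\theta e^{-\beta-f}\mathbf1_D.
\end{equation}
For this function, $\cC_D^G(\beta)=\int_D\rho\,(1+f/2)$.
\end{lemma}

\begin{proof}
\emph{Existence.} The map
$f\mapsto\alpha^{-1}\Gamma*(\theta e^{-\beta-f}\mathbf1_D)$ sends the closed
convex set $\{f\in C(D):f\ge0\}$ continuously into itself. Its image is
uniformly bounded and uniformly Lipschitz, hence relatively compact. By
Schauder's theorem \cite[Corollary~11.2]{GT} it has a fixed point, which
\eqref{eq:euler} extends to $\R^d$.

\smallskip\noindent
\emph{Value.} Let $J$ be the functional in \eqref{eq:variational}. By
\eqref{eq:parts}, $J(f)=\frac12\int_D\rho f+\int_D\rho$, and for every
$v\in D^1(\R^d)$,
\[
 J(f+v)-J(f)=\alpha\,\cE_{\R^d}(v,v)+\int_D\rho\,(e^{-v}-1+v)\ge0.\qedhere
\]
\end{proof}

\section{The finite-range field}\label{sec:local}

For $m\in\R^{D_N}$, define the cost of the wall for $\xi$ after the shift
$g_0m/h$ by
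\[
 U(m)=-\log\Pp\Bigl(\xi_x\ge-h-\frac{g_0m_x}h\text{ for all }x\in D_N\Bigr).
\]
The function $U$ is smooth, nonnegative and nonincreasing in each coordinate.
It is convex by log-concavity. By \eqref{eq:split},
\begin{equation}\label{eq:laplace}
 \Pp(\Omega_N)=\E e^{-U(F)}.
\end{equation}
We now compare $U$ with the expected number of violations. Set
\[
 \delta_N=\frac1{\log N},\qquad\kappa_N=N^{d-2-1/g_0},
\]
and note that $\kappa_N/a_N$ tends to zero like a power of $N$.

\begin{lemma}[Cost after an upward shift]\label{lem:local}
For large $N$ and all $m\in[0,\infty)^{D_N}$,
\[
 U(m)\ge\sum_{x\in D_N}p(m_x)-\kappa_N,\qquad
 \E U(m+F)\le\sum_{x\in D_N}p(m_x-\delta_N)+\kappa_N.
\]
\end{lemma}

\begin{proof}
\emph{First inequality.} Let $B_x=\{\xi_x<-h-g_0m_x/h\}$, and order $D_N$ in
any way. Write $y\prec x$ if $y$ precedes $x$ and $|x-y|<2L$. Fix $x$. Let
$A$ be the event that no $B_y$ with $y\prec x$ occurs, and $A'$ the event
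that no $B_y$ occurs among the other predecessors of $x$. The event $A'$ is
increasing and independent of $B_x$, while $B_x\cap B_y$ is decreasing. By
association,
\begin{align*}
 \Pp(B_x\mid A\cap A')\ge\Pp(B_x\cap A\mid A')
 &\ge\Pp(B_x\mid A')-\sum_{y\prec x}\Pp(B_x\cap B_y\mid A')\\
 &\ge p(m_x)-\sum_{y\prec x}\Pp(B_x\cap B_y).
\end{align*}
The chain rule and the inequality $-\log(1-r)\ge r$ yield
\[
 U(m)\ge\sum_xp(m_x)-\sum_x\sum_{y\prec x}\Pp(B_x\cap B_y).
\]
Since $m\ge0$, and $\Var(\xi_x+\xi_y)\le4g_0-2$ by \eqref{eq:offdiagonal},
\[
 \Pp(B_x\cap B_y)\le\Pp(\xi_x+\xi_y<-2h)\le e^{-h^2/(2g_0-1)}
 =N^{-2-2/(2g_0-1)+o(1)}.
\]
There are at most $CN^dL^d=N^{d+o(1)}$ pairs, and $2/(2g_0-1)>1/g_0$. The
double sum is thus at most $\kappa_N$.

\smallskip\noindent
\emph{Second inequality.} Put $H=-\log(1-p)$. Association gives
$U(m+F)\le\sum_xH(m_x+F_x)$. As $H$ is positive and decreasing and $m_x\ge0$,
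\[
 \E H(m_x+F_x)\le H(m_x-\delta_N)+\E\bigl[H(F_x);\,F_x<-\delta_N\bigr].
\]
We have $H\le p+p^2$ wherever $p\le\frac12$, and
$p(m_x-\delta_N)\le p(-\delta_N)=N^{-2+o(1)}$ by \eqref{eq:mills}. So the
first term is at most $p(m_x-\delta_N)+N^{-4+o(1)}$. Next, $z_s\ge-|s|$
implies $H(s)\le-\log\Phi(-|s|)\le C(1+s^2)$ for all real $s$. By
Cauchy--Schwarz and \eqref{eq:variances}, the second term is at most
$C\,\Pp(F_x<-\delta_N)^{1/2}\le Ce^{-c(\log N)^2}$. Summed over $x$, the
errors are at most $N^{d-4+o(1)}$, which is less than $\kappa_N$ because
$g_0\ge1$.
\end{proof}

\section{The long-range field}\label{sec:convex}

It remains to integrate over $F$ in \eqref{eq:laplace}. The next lemma uses
only that $U$ is smooth, nonnegative, nonincreasing and convex.

\begin{lemma}[Tangent plane]\label{lem:convex}
There is $\mu\in[0,\infty)^{D_N}$ such that, for every $\nu\in\R^{D_N}$,
\[
 U(K\mu)+\tfrac12\ip\mu{K\mu}\le-\log\E e^{-U(F)}
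 \le\E U(K\nu+F)+\tfrac12\ip\nu{K\nu}.
\]
\end{lemma}

\begin{proof}
Let $z$ minimize the coercive function $\frac12|z|^2+U(K^{1/2}z)$. Put
$m=K^{1/2}z$ and $\mu=-\nabla U(m)\ge0$. The gradient vanishes at the
minimum, so $z=K^{1/2}\mu$ and $m=K\mu$. Convexity gives
$U(F)\ge U(m)-\ip\mu{F-m}$, whence
\[
 \E e^{-U(F)}\le e^{-U(m)-\ip\mu m}\,\E e^{\ip\mu F}
 =e^{-U(K\mu)-\frac12\ip\mu{K\mu}}.
\]
For the other inequality, the Cameron--Martin formula reads
\[
 \E e^{-U(F)}=\E\exp\bigl\{-U(K\nu+F)-\ip\nu F-\tfrac12\ip\nu{K\nu}\bigr\}.
\]
Apply Jensen's inequality and use $\E\ip\nu F=0$.
\end{proof}

\begin{proposition}[Two-sided bound]\label{prop:two-sided}
For large $N$ and every $\nu\in[0,\infty)^{D_N}$,
\begin{align}
 -\log\Pp(\Omega_N)&\ge\sum_{x\in D_N}\inf_{s\ge0}\{p(s)+\nu_xs\}
 -\tfrac12\ip\nu{K\nu}-\kappa_N,\label{eq:dual}\\
 -\log\Pp(\Omega_N)&\le\sum_{x\in D_N}p\bigl((K\nu)_x-\delta_N\bigr)
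 +\tfrac12\ip\nu{K\nu}+\kappa_N.\label{eq:primal}
\end{align}
\end{proposition}

\begin{proof}
Take $\mu$ from Lemma~\ref{lem:convex}. The entries of $K$ are nonnegative,
so Lemma~\ref{lem:local} applies to both $K\mu$ and $K\nu$. With
\eqref{eq:laplace} and Lemma~\ref{lem:convex}, it gives \eqref{eq:primal} and
\[
 -\log\Pp(\Omega_N)\ge\sum_xp\bigl((K\mu)_x\bigr)+\tfrac12\ip\mu{K\mu}-\kappa_N.
\]
Expanding $\ip{\mu-\nu}{K(\mu-\nu)}\ge0$ shows that
$\frac12\ip\mu{K\mu}\ge\sum_x\nu_x(K\mu)_x-\frac12\ip\nu{K\nu}$, and
\eqref{eq:dual} follows.
\end{proof}

\section{Proof in the critical window}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $f$ and $\rho$ be given by Lemma~\ref{lem:profile}, and choose
\[
 w_x=f(x/N),\qquad\nu_x=-p'(w_x)>0,\qquad x\in D_N.
\]
All error terms below are uniform in $x$. Since $f$ is bounded and
$\beta_N\to\beta$, \eqref{eq:mills} gives $p(w_x)\sim\nu_x\sim\rho^N_x$. As
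$K$ has nonnegative entries, Lemma~\ref{lem:riemann} and \eqref{eq:euler}
then give
\begin{equation}\label{eq:consistent}
 (K\nu)_x=(1+o(1))(K\rho^N)_x=w_x+o(1).
\end{equation}

\smallskip\noindent
\emph{Upper bound.} The function $s\mapsto p(s)+\nu_xs$ is convex on
$[0,\infty)$ and has zero derivative at $w_x\ge0$, so the infimum in
\eqref{eq:dual} is attained there. Hence
\[
 -\log\Pp(\Omega_N)\ge
 \sum_x\Bigl(p(w_x)+\nu_xw_x-\tfrac12\nu_x(K\nu)_x\Bigr)-\kappa_N
 =\sum_x\rho^N_x\bigl(1+\tfrac12w_x\bigr)+o(a_N).
\]

\smallskip\noindent
\emph{Lower bound.} By \eqref{eq:consistent} and \eqref{eq:mills},
$p((K\nu)_x-\delta_N)\sim\rho^N_x$. So \eqref{eq:primal}, with the same
$\nu$, gives
\[
 -\log\Pp(\Omega_N)\le\sum_x\rho^N_x\bigl(1+\tfrac12w_x\bigr)+o(a_N).
\]
Divided by $a_N$, the sum common to the two bounds tends to
$\int_D\rho\,(1+f/2)=\cC_D^G(\beta)$. This proves \eqref{eq:main}.

\smallskip\noindent
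\emph{Local uniformity.} By \eqref{eq:variational},
$\cC_D^G(\beta')\le e^{|\beta-\beta'|}\cC_D^G(\beta)$ for all $\beta,\beta'$,
so $\cC_D^G$ is continuous. For a continuous limit on $\R$, convergence along
all convergent sequences of arguments is the same as uniform convergence on
compact sets.
\end{proof}

\section{The off-window regimes}\label{sec:off}

Proposition~\ref{prop:two-sided} holds whenever $\beta_N=o(\log N)$. To prove
Theorem~\ref{thm:off} we only have to change the test vector.

\subsection{The subcritical regime}

We need a continuous substitute for the equilibrium measure of $D$. The
construction by occupation times goes back to Kac; see \cite{KL}.

\begin{lemma}\label{lem:kac}
For $\eps\in(0,1)$ there is a continuous $\rho:D\to[0,\infty)$ such that
\[
 1-\eps\le\Gamma*\rho\le1\ \text{ on }D,\qquad
 (1-\eps)^2\capR(D)\le\frac12\int_D\rho\le\capR(D).
\]
\end{lemma}

\begin{proof}
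\emph{Construction.} Let $W$ be Brownian motion with generator $\Delta$,
whose Green kernel is $\Gamma$. Put $T_s=\int_s^\infty\mathbf1_D(W_r)\dd r$
and $u_k(x)=1-\E_xe^{-kT_0}$. The identity
$1-e^{-kT_0}=k\int_0^\infty\mathbf1_D(W_s)e^{-kT_s}\dd s$ and the Markov
property give $u_k=\Gamma*(k(1-u_k)\mathbf1_D)$. In particular $u_k$ is
continuous. Since $D$ is Lipschitz, each $x\in D$ is the vertex of an open
truncated cone contained in $D$. By scaling and Blumenthal's zero--one law,
$W$ started at $x$ enters this cone almost surely, so $T_0>0$. Thus
$u_k\uparrow1$ on $D$, uniformly by Dini's theorem. Take
$\rho=k(1-u_k)\mathbf1_D$ with $k$ large.

\smallskip\noindent
\emph{Mass.} Let $u=\Gamma*\rho$. By \eqref{eq:parts},
$\cE_{\R^d}(u,u)=\frac12\int_D\rho u\le\frac12\int_D\rho$. Since
$u/(1-\eps)\ge1$ on $D$, this gives the lower bound on the mass. For the
upper bound, any $v\in D^1(\R^d)$ with $v\ge1$ a.e.\ on $D$ satisfies
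\[
 \cE_{\R^d}(v,v)\ge\int_{\R^d}\nabla u\cdot\nabla v-\cE_{\R^d}(u,u)
 \ge\int_D\rho v-\frac12\int_D\rho\ge\frac12\int_D\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:sub}]
Write $t=-\beta_N$, so that $t\to\infty$ and $t=o(\log N)$. Fix
$\eps\in(0,1/3)$, take $\rho$ from Lemma~\ref{lem:kac}, and put
\[
 \nu=\alpha t\rho^N,\qquad M_N=t\sum_x\nu_x\sim\alpha a_Nt^2\int_D\rho.
\]
By Lemma~\ref{lem:riemann}, $(1-2\eps)t\le K\nu\le(1+\eps)t$ for large $N$,
and so $\ip\nu{K\nu}\le(1+\eps)M_N$.

\smallskip\noindent
\emph{Upper bound.} By \eqref{eq:mills} and $t=o(h^2)$, we have
$p((1-\eps)t)=e^{(\eps+o(1))t}/(N^2\log N)$, which eventually exceeds
$t\max_x\nu_x=O(t^2/(N^2\log N))$. Considering $s\le(1-\eps)t$ and
$s>(1-\eps)t$ separately, we see that $p(s)+\nu_xs\ge(1-\eps)t\nu_x$ for all
$s\ge0$. Now \eqref{eq:dual} gives
\[
 -\log\Pp(\Omega_N)\ge\tfrac12(1-3\eps)M_N-\kappa_N.
\]

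\smallskip\noindent
\emph{Lower bound.} Apply \eqref{eq:primal} to $\nu/(1-2\eps)$. Each term of
the sum is at most $p(t-\delta_N)\le C/(N^2\log N)$, by \eqref{eq:mills}.
Hence
\[
 -\log\Pp(\Omega_N)\le\frac{1+\eps}{2(1-2\eps)^2}M_N+O(a_N).
\]
Divide both bounds by $a_Nt^2$, and let $N\to\infty$ and then
$\eps\downarrow0$. By Lemma~\ref{lem:kac}, both tend to $\alpha\capR(D)$.
\end{proof}

\subsection{The supercritical regime}

\begin{proof}[Proof of \eqref{eq:super}]
Use \eqref{eq:primal} with the zero vector, and \eqref{eq:dual} with the
constant vector $\nu_x=-p'(0)$, for which the infimum is attained at $s=0$.
This gives
\[
 |D_N|\,p(0)-\tfrac12\ip\nu{K\nu}-\kappa_N\le-\log\Pp(\Omega_N)
 \le|D_N|\,p(-\delta_N)+\kappa_N.
\]
By \eqref{eq:mills}, both $|D_N|p(0)$ and $|D_N|p(-\delta_N)$ are asymptotic
to $\theta|D|a_Ne^{-\beta_N}$. Lemma~\ref{lem:riemann} with $\rho=1$ shows
that $\ip\nu{K\nu}=O(a_Ne^{-2\beta_N})$. Finally,
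$\kappa_N=o(a_Ne^{-\beta_N})$ because $e^{\beta_N}=N^{o(1)}$.
\end{proof}

\end{document}
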